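\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ex}{\mathrm{ex}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\begin{document}

\title{Tur\'an problems and links: a short proof for forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adding a new vertex to every edge of a graph $G$, a different one for each edge, produces a 3-uniform hypergraph $G^+$ called the expansion of $G$. Kostochka, Mubayi and Verstra\"ete proved F\"uredi's conjecture that for every forest $G$ the Tur\'an number of $G^+$ is $(\sigma(G^+)-1+o(1))\binom n2$, where $\sigma(G^+)$ is the least size of a set meeting each edge of $G^+$ exactly once. Their proof iterates a canonical Ramsey theorem.

We give a short, self-contained proof that uses only counting, deletion and greedy embedding. A variant of it reduces the error term to $O(n)$.
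\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a family of $r$-element sets, called edges, and a 3-graph is also called a \emph{triple system}. The \emph{Tur\'an number} $\ex_r(n,F)$ is the largest size of an $r$-graph on $n$ vertices with no copy of $F$. The $r$-uniform \emph{expansion} $G^+$ of a graph $G$ is formed by adding $r-2$ new vertices to each edge of $G$, with no new vertex used twice. Unless we say otherwise, $r=3$.

Many problems of extremal set theory concern expansions; see the survey~\cite{MV}. For forests $G$, F\"uredi~\cite{Fu} found the asymptotics of $\ex_r(n,G^+)$ when $r\ge4$ by the delta-system method, and conjectured that the same formula holds when $r=3$. Kostochka, Mubayi and Verstra\"ete, who had settled paths and cycles in~\cite{KMV1}, proved the conjecture in~\cite{KMV2}. Later, F\"uredi and Jiang~\cite{FJ} extended the result for $r\ge4$ to a wider class of hypergraph trees. Exact values for certain trees were found by Liu, Song and Yuan~\cite{LSY} for $r=3$ and by Hou and Wang~\cite{HW} for $r\ge5$. To our knowledge, the proof in~\cite{KMV2} has remained the only one that covers all forests when $r=3$.

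\subsection{Results}

A \emph{crosscut} of a hypergraph, a notion due to Frankl and F\"uredi~\cite{FF}, is a set of vertices that meets every edge exactly once. Write $\sigma(G^+)$ for the size of a smallest crosscut of $G^+$. The triples that meet a fixed set of $\sigma(G^+)-1$ vertices exactly once contain no $G^+$, and so
\begin{equation}\label{lower}
\ex_3(n,G^+)\ge(\sigma(G^+)-1)\binom{n-\sigma(G^+)+1}{2}.
\end{equation}
Our purpose is to give a simple proof of the main theorem of~\cite{KMV2}, which says that this bound is asymptotically tight for forests.

\begin{theorem}[Kostochka, Mubayi and Verstra\"ete]\label{main}
For every forest $G$ with at least one edge,
\[ \ex_3(n,G^+)=(\sigma(G^+)-1+o(1))\binom n2 .\]
\end{theorem}

The proof in~\cite{KMV2} combines random sampling and the K\H{o}v\'ari--S\'os--Tur\'an theorem with repeated applications of a bipartite canonical Ramsey theorem. It builds an auxiliary digraph level by level, and embeds the tree in several cases that rest on structural lemmas about optimal crosscuts. We need none of these tools. We distribute the triples among the links of the vertices, prune the links, and embed $G^+$ greedily. The crosscut number enters through the edge count of a single auxiliary forest.

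Several ideas come from earlier work. Deleting pairs of small codegree and expanding pairs of large codegree are basic steps in~\cite{KMV1,KMV2}. Our Lemmas~\ref{anchor} and~\ref{common} are counting substitutes for the arguments of~\cite{KMV2} about rainbow, oppositely canonical and monochromatic colorings. Removing a crosscut and embedding the remainder in links is also the approach of~\cite{FJ} for $r\ge4$.

A variant of the proof gives a sharper error term, which appears to be new. The corresponding bound $O(n^{r-2})$ for $r\ge4$ is in~\cite{FJ}.

\begin{theorem}\label{linear}
For every forest $G$ with at least one edge,
\[ \ex_3(n,G^+)=(\sigma(G^+)-1)\binom n2+O(n).\]
\end{theorem}

Sections~\ref{pairs} and~\ref{forests} contain the lemmas, and Section~\ref{proof} completes the proof of Theorem~\ref{main}. Section~\ref{sharp}, which is not needed for Theorem~\ref{main}, proves Theorem~\ref{linear}.

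\bigskip

\noindent{\bf Notation and terminology.} Graphs and hypergraphs are identified with their edge sets, and we write $xy$ and $xyz$ for pairs and triples. Throughout, $G$ is a nonempty forest without isolated vertices, $H$ is a triple system on $n$ vertices with no copy of $G^+$, and
\[ s=\sigma(G^+),\qquad k=|V(G^+)|,\qquad K=k^{k+3}.\]
Note that $s<k$. Put $N(xy)=\{z:xyz\in H\}$; the \emph{codegree} of $xy$ is $|N(xy)|$. The \emph{link} of $x$ is the graph $\{yz:xyz\in H\}$.

\section{Heavy and light pairs}\label{pairs}

A graph with $m$ vertices and more than $dm$ edges has a subgraph of minimum degree greater than $d$, found by deleting vertices of degree at most $d$ one at a time. A graph of minimum degree at least $k$ contains every forest on at most $k$ vertices. Hence
\begin{equation}\label{sparse}
\text{an $m$-vertex graph omitting some forest on at most $k$ vertices has at most $km$ edges.}
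\end{equation}

\begin{definition}
A pair is \emph{heavy} if its codegree is at least $k$, and \emph{light} otherwise. An end $y$ of a light pair $xy$ is an \emph{anchor} of $xy$ if $yz$ is heavy for every $z\in N(xy)$.
\end{definition}

Let $B$ be the graph of heavy pairs. A copy of $G$ in $B$ could be extended to $G^+$ one edge at a time, since fewer than $k$ vertices are in use before each step. So $B$ contains no $G$, and $|B|\le kn$ by~\eqref{sparse}.

\begin{lemma}\label{anchor}
At most $k^2n$ light pairs have no anchor.
\end{lemma}

\begin{proof}
Otherwise some of these pairs form a graph $M$ of minimum degree greater than $k^2$. For each ordered pair $(x,y)$ with $xy\in M$, the vertex $x$ is not an anchor, so we may choose $z(x,y)\in N(xy)$ that forms a light pair with $x$. Fix vertices $x$ and $u$. If $z(x,y)=u$, then $xu$ is light and $y\in N(xu)$. Hence $u\in\{y,z(x,y)\}$ for at most $k$ neighbors $y$ of $x$.

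Now embed each tree of $G$ in $M$ from a root outwards, expanding the edges as we go. A root is placed on any unused vertex of $M$. To add a child of the vertex placed on $x$, choose a neighbor $y$ of $x$ such that $y$ and $z(x,y)$ are both unused; the used vertices exclude fewer than $k^2$ neighbors. Place the child on $y$ and expand the new edge by $z(x,y)$. This gives $G^+\subset H$, a contradiction.
\end{proof}

\section{Forests and crosscuts}\label{forests}

Fix a crosscut $S$ of $G^+$ with $|S|=s$, and consider the graph
\[ F=\{e\setminus S:e\in G^+\}.\]
For each $f\in F$ there is a unique $u\in S$ with $f\cup\{u\}\in G^+$. We call $u$ the \emph{label} of $f$.

\begin{lemma}\label{pieces}
The graph $F$ is a forest. Its components can be listed as $P_1,\dots,P_c$ so that the edges of each $P_j$ have distinct labels, at most one of which appears on $P_1\cup\dots\cup P_{j-1}$. Moreover,
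\begin{equation}\label{budget}
\sum_{j=1}^c(|P_j|-1)\le s-1.
\end{equation}
\end{lemma}

\begin{proof}
The vertex--edge incidence graph $J$ of $G^+$ is a forest, because it arises from $G$ by subdividing each edge and attaching a leaf to each subdividing vertex. Deleting $S$ from $J$ leaves the incidence graph of $F$, so $F$ is a forest. In $J$, contract each component of $J-S$ to a point. The result is a forest $\Gamma$ on the $s+c$ vertices $S\cup\{P_1,\dots,P_c\}$, in which each edge of $P_j$ gives an edge from $P_j$ to its label. So the labels on $P_j$ are distinct, and $\sum_j|P_j|=|\Gamma|\le s+c-1$, which is~\eqref{budget}.

Root each tree of $\Gamma$ and list the $P_j$ by nondecreasing depth. A label that is a child of $P_j$ appears elsewhere only on deeper components. So only the parent of $P_j$ can have appeared earlier.
\end{proof}

\begin{lemma}\label{common}
If $S'$ is a set of $s$ vertices of $H$, then the graph $\{xy:S'\subset N(xy)\}$ contains no $F$.
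\end{lemma}

\begin{proof}
No edge of this graph meets $S'$. A copy of $F$ in it, together with any bijection from $S$ to $S'$, would be a copy of $G^+$ in $H$.
\end{proof}

We shall embed the trees $P_j$ in graphs of the following kind.

\begin{definition}
Let $A$ be a set of vertices. A graph $L$ is \emph{$A$-rich} if
\begin{itemize}
\item every vertex of $L$ outside $A$ has degree at least $s$ and less than $k$, and has a neighbor outside $A$;
\item $L$ has at least $K$ vertices outside $A$, and every vertex of $L$ in $A$ has at least $K$ neighbors outside $A$.
\end{itemize}
\end{definition}

\begin{lemma}\label{tree}
Let $L$ be $A$-rich, let $P$ be a tree with $p\ge1$ edges, and let $U$ be a set with $|U|\le k^2$ and $|U\cap A|\le s-p$. Then $L$ contains a copy of $P$ that avoids $U$ and has at most $p-1$ vertices in $A$.
\end{lemma}

\begin{proof}
Note that $p\le s<k$. Call a vertex of $L-A$ \emph{remote} if no path in $L-A$ of length at most $k$ (possibly zero) joins it to $U$. The degrees in $L-A$ are less than $k$, so at most $k^2\sum_{i=0}^k(k-1)^i\le k^{k+2}$ of its vertices are not remote. Thus any $K$ vertices of $L-A$ include at least $k$ remote ones.

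List the vertices of $P$ as $v_0,\dots,v_p$ so that each $v_i$ with $i\ge1$ has exactly one earlier neighbor. Place $v_0$ on a remote vertex, and $v_1$ on a neighbor of it outside $A$. For $i\ge2$, let $y$ be the image of the earlier neighbor of $v_i$.
\begin{itemize}
\item If $y\in A$, place $v_i$ on an unoccupied remote neighbor of $y$.
\item If $y\notin A$, place $v_i$ on an unoccupied neighbor of $y$ not in $U\cap A$. This excludes at most $(i-1)+(s-p)<s$ neighbors, so it is possible.
\end{itemize}
The vertices of the copy that lie in $A$ are among $v_2,\dots,v_p$, and were chosen outside $U$. Every other vertex of the copy is within distance $p$ of a remote vertex in $L-A$, so it is also outside $U$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Fix $\varepsilon>0$. By~\eqref{lower}, it suffices to show that
\begin{equation}\label{goal}
|H|\le(s-1)\binom n2+\varepsilon kn^2+O(n),
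\end{equation}
where the implied constants in this section depend only on $G$ and $\varepsilon$.

\subsection{Finding rich links}

Let $A$ be the set of vertices of degree more than $\varepsilon n$ in $B$, so that $|A|\le2k/\varepsilon$. Call a light pair $xy$ \emph{good} if it has an anchor, is disjoint from $A$, and satisfies $|N(xy)\cap A|<s$. By Lemma~\ref{anchor}, Lemma~\ref{common} and~\eqref{sparse}, the number of light pairs that are not good is at most
\[ k^2n+|A|n+\binom{|A|}{s}kn=O(n).\]

Call an edge of $H$ \emph{regular} if it contains a light pair, all its light pairs are good, and any two of its heavy pairs meet in $A$. Only $O(n)$ edges contain a light pair that is not good, since light pairs have codegree less than $k$. At most $\sum_{v\notin A}\binom{d_B(v)}2\le\varepsilon n|B|\le\varepsilon kn^2$ edges contain two heavy pairs meeting outside $A$. Any other irregular edge lies inside $A$.

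Choose one anchor for each good pair, and let $Y(x)$ be the set of $y$ such that $xy$ is good and has chosen anchor $y$. Then $\sum_x|Y(x)|\le\binom n2$. Define a subgraph of the link of $x$ by
\[ L_x=\{yz: y\in Y(x)\text{ and $xyz$ is a regular edge of $H$}\}.\]
Every regular edge contains a good pair, and so contributes to some $L_x$. Therefore
\begin{equation}\label{count}
|H|\le\sum_x|L_x|+\varepsilon kn^2+O(n).
\end{equation}

\begin{claim}\label{shape}
Every edge of $L_x$ is heavy and joins a vertex of $Y(x)$ to a vertex of $Y(x)\cup A$. Every $y\in Y(x)$ has fewer than $k$ neighbors in $L_x$, and fewer than $s$ of them are in $A$.
\end{claim}

\begin{proof}
Let $y\in Y(x)$ and let $xyz$ be regular. Then $yz$ is heavy, as $y$ is an anchor of $xy$. If $xz$ is also heavy, then $z\in A$ by regularity. If $xz$ is light, then it is good, and $x$ is not an anchor of it because $y\in N(xz)$ and $xy$ is light. So $z\in Y(x)$. The second statement holds because the neighbors of $y$ lie in $N(xy)$ and $xy$ is good.
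\end{proof}

Now prune the graphs $L_x$ by applying the following rules, in any order, until none of them removes an edge.
\begin{itemize}
\item[(D1)] If $y\in Y(x)$ has degree less than $s$ in $L_x$, delete the edges of $L_x$ at $y$.
\item[(D2)] If $a\in A$ has degree less than $K$ in $L_x$, delete the edges of $L_x$ at $a$.
\item[(D3)] If $L_x$ has fewer than $K$ non-isolated vertices in $Y(x)$, delete all its edges.
\item[(D4)] If a pair lies in fewer than $k$ of the graphs $L_x$, delete it from all of them.
\end{itemize}
Rule (D1) removes edges at most once for each $x$ and $y\in Y(x)$, so it removes at most $(s-1)\binom n2$ edges in all. By Claim~\ref{shape}, the other three rules remove at most $K|A|n$, $Kkn$ and $k|B|$ edges respectively, and each of these is $O(n)$. So~\eqref{goal} follows from~\eqref{count} once we show that no edge survives.

\subsection{Embedding $G^+$ using the links}

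From now on $L_x$ denotes the pruned graph, without its isolated vertices. Suppose that the set $X=\{x:L_x\ne\emptyset\}$ is nonempty. It is disjoint from $A$, because good pairs are. By Claim~\ref{shape} and (D1)--(D3), the graph $L_x$ is $A$-rich for each $x\in X$. By (D4), each edge of $L_x$ lies in $L_{x'}$ for at least $k$ vertices $x'$. In particular $|X|\ge k$.

We embed the trees $P_1,\dots,P_c$ of Lemma~\ref{pieces} in turn, together with their labels. All labels will be placed in $X$, and $P_j$ will use at most $|P_j|-1$ vertices of $A$.

When we reach $P_j$, at most one of its labels has been placed. If none has, place one of them on an unused vertex of $X$. Let $x$ be the image of this label and let $U$ be the set of all vertices used so far. By~\eqref{budget},
\[ |U\cap A|\le\sum_{i<j}(|P_i|-1)\le s-|P_j|.\]
So Lemma~\ref{tree} gives a copy of $P_j$ in $L_x$ that avoids $U$ and has at most $|P_j|-1$ vertices in $A$. The edge of this copy whose label is on $x$ forms an edge of $H$ with $x$. For each other edge $f$ of the copy in turn, place its label on an unused vertex $x'$ with $f\in L_{x'}$. There is such a vertex, since there are at least $k$ candidates and fewer than $k$ used vertices. Then $x'\in X$ and $f\cup\{x'\}\in H$.

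After $c$ steps we have a copy of $G^+$ in $H$, a contradiction. This proves~\eqref{goal} and Theorem~\ref{main}. \qed

\section{Proof of Theorem \ref{linear}}\label{sharp}

To remove the term $\varepsilon kn^2$, we let the set $A$ depend on $x$. Implied constants now depend only on $G$. A list of sets is a \emph{sunflower} if its pairwise intersections are all equal. We use the following result.

\begin{lemma}[Erd\H{o}s and Rado~\cite{ER}]\label{sunflower}
There is an integer $m=m(k,K)$ such that every list of $m$ sets of size at most $k$ has $K$ terms forming a sunflower.
\end{lemma}

\noindent Repetitions may be allowed here, since a long list either has many distinct terms or repeats one term $K$ times.

\medskip

\noindent{\bf The links.} As $B$ contains no $G$, each of its subgraphs has a vertex of degree less than $k$. Remove such vertices one at a time, directing the remaining edges at each away from it. In the resulting orientation of $B$, the out-neighborhood $A(x)$ of each vertex $x$ has size less than $k$.

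Now call a light pair $xy$ \emph{good} if it has an anchor and $|N(xy)\cap A(x)\cap A(y)|<s$. For each $s$-set $S'$, Lemma~\ref{common} and~\eqref{sparse} show that at most $k|\{x:S'\subset A(x)\}|$ pairs satisfy $S'\subset N(xy)\cap A(x)\cap A(y)$. The sum of these bounds is at most $k2^kn$. With Lemma~\ref{anchor}, this shows that all but $O(n)$ light pairs are good.

Call an edge \emph{regular} if all its light pairs are good and any two of its heavy pairs are both directed towards their common vertex. A regular edge cannot have three heavy pairs, so it contains a good pair. At most $k\sum_vd_B(v)\le2k^2n$ edges contain two heavy pairs with one directed away from the common vertex. Hence $O(n)$ edges are irregular. Defining $Y(x)$ and $L_x$ as before, we get $|H|\le\sum_x|L_x|+O(n)$.

Claim~\ref{shape} holds with $A(x)$ in place of $A$. Indeed, if $y\in Y(x)$, $yz\in L_x$ and $xz$ is heavy, then regularity gives $z\in A(x)\cap A(y)$, and the rest of the proof is unchanged. Also $Y(x)\cap A(x)=\emptyset$, since no pair is both light and heavy. Prune by (D1)--(D3), with $A(x)$ in place of $A$, and by the following rule.
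\begin{itemize}
\item[(D4$'$)] Delete $f$ from $L_x$ unless there are distinct vertices $x_1=x,x_2,\dots,x_K$ such that $f$ lies in every $L_{x_i}$ and $A(x_1),\dots,A(x_K)$ is a sunflower.
\end{itemize}
This rule is applied fewer than $m$ times to each $f\in B$. Otherwise $K$ of the vertices involved would give a sunflower by Lemma~\ref{sunflower}, and the earliest of these $K$ deletions would not have been allowed. So pruning again removes at most $(s-1)\binom n2+O(n)$ edges. It remains to derive a contradiction if $X=\{x:L_x\ne\emptyset\}$ is nonempty afterwards. For $x\in X$, the graph $L_x$ is $A(x)$-rich.

\medskip

\noindent{\bf The embedding.} We follow the same order as before. At any moment, let $U$ be the set of used vertices and let $R$ be the union of the sets $A(x)$ over the images $x$ of the labels already placed. Then $|U\cup R|\le k+s(k-1)\le k^2$. We ensure that placing a label does not enlarge $U\cap R$, and that placing $P_j$ adds at most $|P_j|-1$ vertices to it.

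The first label goes on any vertex of $X$, and then $U\cap R=\emptyset$. Suppose that $x$ is the image of a label and $f\in L_x$. Take $x_1,\dots,x_K$ as in (D4$'$). A vertex outside $A(x)$ lies in at most one $A(x_i)$, and $K>k^2+k$. So some $x'=x_i$ satisfies
\begin{equation}\label{fresh}
f\in L_{x'},\qquad x'\notin U\cup R,\qquad A(x')\cap U\subset A(x).
\end{equation}
Placing a label on $x'$ leaves $U\cap R$ unchanged.

When we reach $P_j$, if none of its labels has been placed, place one by~\eqref{fresh}, using the image of any earlier label and any edge of its graph. Let $x$ be the image of the placed label of $P_j$. By~\eqref{budget} we have $|U\cap A(x)|\le|U\cap R|\le s-|P_j|$. Apply Lemma~\ref{tree} to $L_x$, avoiding the set $U\cup(R\setminus A(x))$. The resulting copy of $P_j$ is disjoint from $U$ and has at most $|P_j|-1$ vertices in $R$. Add it to $U$, and place the label of each of its other edges $f$ by~\eqref{fresh}. After $c$ steps we have $G^+\subset H$, a contradiction. Together with~\eqref{lower}, this proves the theorem. \qed

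\section{Concluding Remarks}

\noindent$\bullet$ The error term in Theorem~\ref{linear} cannot be replaced by $o(n)$ in general. If $G$ is the path with two edges, then $\sigma(G^+)=1$, while disjoint complete triple systems on four vertices give $n-O(1)$ edges with no $G^+$.

\medskip

\noindent$\bullet$ Kalai's conjecture on tight trees, discussed at the end of~\cite{KMV2}, has recently been proved; see~\cite{MV26}, where the proof is credited to GPT-6 Astra. Its bound is weaker than Theorem~\ref{main} for expansions. If $T$ is a tree with $t\ge2$ edges, then a tight tree containing $T^+$ has at least $2t+1$ vertices. The resulting coefficient of $\binom n2$ is at least $2(t-1)/3$, whereas $\sigma(T^+)-1\le(t-1)/2$.

\end{document}
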